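\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle_\rho}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-delay limit up to the blow-up time]{Non-delay limit up to the blow-up time: a universal law for the lifespan of the nonlinear damped wave equation}
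\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular limit $\tau\to0$ for $\tau\partial_t^2u+\partial_tu-\Delta u=|u|^{p-1}u$ when the solution of the limiting heat equation blows up at a time $T$. For every dimension, every energy subcritical power and data in the energy space, the damped wave also blows up, at the time
\[
T_\tau=T+\tfrac{p}{p-1}\tau\log\tfrac1\tau+O\big(\tau\log\log\tfrac1\tau\big).
\]
If the heat solution has a nondegenerate blow-up point, the remainder equals $-\frac d2\tau\log\log\frac1\tau+O(\tau)$. We also find the universal profile that the solution follows at times $T_\tau-t\approx\tau$, where it stops being parabolic. No sign, symmetry or smallness is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns real solutions of the focusing damped wave equation
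\begin{equation}\label{NLDW}\tag{NLDW$_\tau$}
\begin{cases}
\tau\partial_t^2u_\tau+\partial_tu_\tau-\Delta u_\tau=|u_\tau|^{p-1}u_\tau,&(t,x)\in(0,T_\tau)\times\R^d,\\
(u_\tau(0),\partial_tu_\tau(0))=(f_\tau,g_\tau)\in H^1\times L^2,
\end{cases}
\end{equation}
where $d\ge1$, $p>1$, $(d-2)p<d+2$, and $T_\tau$ is the maximal existence time. The parameter $\tau>0$ is the time by which the heat flux lags behind the temperature gradient in Cattaneo's law. Without the lag one has
\begin{equation}\label{NLH}\tag{NLH}
\partial_tv-\Delta v=|v|^{p-1}v,\qquad v(0)=f\in H^1,
\end{equation}
whose maximal existence time is denoted by $T$.

The limit $\tau\to0$ has been studied for attractors by Hale and Raugel \cite{HR88} and for the Cauchy problem by Najman \cite{Naj93}. Inui and Machihara \cite{IM21}, who named it the non-delay limit, treated the whole energy subcritical range by the methods of the non-relativistic limit \cite{MNO02}. For data converging in the energy space, they proved $\liminf T_\tau\ge T$ and $u_\tau\to v$ in $H^1$ on compact subintervals of $[0,T)$. They also obtained the rate $\tau^{1/2}$ in $L^2$, and convergence on $[0,\infty)$ when $p>1+4/d$ and $v$ is global and decays.

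When $T<\infty$, these results do not say whether $u_\tau$ blows up, at what time, or in what way. Here the limit is singular in a stronger sense. The relative size of $\tau\partial_t^2v$ is $\tau/(T-t)$, so the perturbation eventually dominates. In fact the spatially constant solutions of the two equations blow up at different rates, with exponents $1/(p-1)$ and $2/(p-1)$. Fujiwara, Ikeda and Wakasugi \cite{FIW16}, building on Li and Zhou \cite{LZ95}, observed both features for small data and the nonlinearity $|u|^p$: the lifespan has the parabolic order of magnitude, while their lower bound for the solution has the hyperbolic exponent.

We follow $u_\tau$ through this transition. We shall see that the lag $\tau$ always postpones the blow-up, by much more than $\tau$, and by an amount that to leading order depends neither on the data nor on the dimension.

\subsection{Main result}
Throughout the paper we assume that $T<\infty$ and that, as $\tau\to0$,
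\begin{equation}\label{data}
\|f_\tau\|_{H^1}=O(1),\qquad\|f_\tau-f\|_{L^2}+\tau\|g_\tau\|_{L^2}=O(\tau).
\end{equation}
For instance, $(f_\tau,g_\tau)=(f,g)$ is allowed for any $g\in L^2$. We set
\[
\beta=\frac1{p-1},\qquad\gamma=\frac p{p-1},\qquad\kappa=\beta^\beta,\qquad L=\log\frac1\tau .
\]

A point $a$ is a blow-up point if $v$ is unbounded in every neighborhood of $(T,a)$. Such points exist. At each of them there are a sign and an orthogonal projection $\Pi$, of some rank $k(a)\in\{0,\dots,d\}$, such that
\begin{equation}\label{rank}
\pm(T-t)^\beta v(t,a+\sqrt{T-t}\,y)=\kappa-\frac{\kappa\,(|\Pi y|^2-2k(a))+o(1)}{4p|\log(T-t)|}
\end{equation}
locally uniformly in $y$. This goes back to \cite{FK92,FL93,Vel92}, and a proof in our setting is contained in Lemma \ref{lem:point}. The point is called nondegenerate if $k(a)=d$. Blow-up at a single nondegenerate point occurs and is stable \cite{BK94,MZ97}, and it is generic for positive solutions when $d=1$ \cite{HV92}.

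\begin{theorem}[Blow-up time]\label{thm1}
Let $k$ be the largest rank of a blow-up point of $v$. There is $C>0$ such that, for all small $\tau$, the solution $u_\tau$ blows up and
\[
-\frac d2\,\tau\log L-C\tau\;\le\;T_\tau-T-\frac p{p-1}\,\tau L\;\le\;-\frac k2\,\tau\log L+C\tau .
\]
In particular, $T_\tau-T\sim\frac p{p-1}\tau\log\frac1\tau$ in all cases. If $v$ has at least one nondegenerate blow-up point, then
\[
T_\tau=T+\frac p{p-1}\,\tau\log\frac1\tau-\frac d2\,\tau\log\log\frac1\tau+O(\tau).
\]
\end{theorem}

\begin{remark}
By scaling, this is also a result for the fixed equation with $\tau=1$ and the slowly varying data $(\lambda^{\beta}f(\sqrt\lambda\,x),\lambda^{\gamma}g(\sqrt\lambda\,x))$. In the nondegenerate case their lifespan is $T/\lambda+\gamma\log\frac1\lambda-\frac d2\log\log\frac1\lambda$ up to an error that stays bounded as $\lambda\to0$.
\end{remark}

Next we describe the solution near $T_\tau$. Let $\cU$ be the unique positive increasing solution of
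\begin{equation}\label{ODE}
\cU''+\cU'=\cU^p\ \text{ on }(-\infty,0),\qquad(\cU,\cU')(-\infty)=(0,0),\qquad\cU(0-)=\infty .
\end{equation}
It is comparable to $|t|^{-1/(p-1)}$ near $-\infty$ and to $|t|^{-2/(p-1)}$ near $0$ (Lemma \ref{lem:ode}). Thus it connects the parabolic rate with the hyperbolic one.

\begin{theorem}[Crossover]\label{thm2}
If $t_\tau\to T$ and $\liminf(T_\tau-t_\tau)/\tau>0$, then
\[
\sup_{x\in\R^d}\bigg(\frac1{|B(x,\sqrt\tau)|}\int_{B(x,\sqrt\tau)}|u_\tau(t_\tau)|^2\bigg)^{\frac12}
=(1+o(1))\,\tau^{-\beta}\,\cU\Big(\frac{t_\tau-T_\tau}\tau\Big).
\]
Moreover, for suitable points $x_\tau$ and signs depending on $\tau$,
\[
\pm\tau^\beta u_\tau(T_\tau+\tau t,x_\tau+\sqrt\tau\,y)\to\cU(t)\quad\text{in }H^1_{\rm loc}(\R^d_y),
\]
locally uniformly in $t<0$.
\end{theorem}

In the stable case we obtain the spatial shape as well.

\begin{theorem}[Profile]\label{thm3}
Suppose that $a$ is the only blow-up point of $v$ and that it is nondegenerate. Then, with the sign in \eqref{rank},
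\[
\pm\tau^\beta u_\tau\big(T_\tau+\tau t,\,a+\sqrt{\tau L}\,z\big)\to\cU\Big(t-\frac{p-1}{4p}|z|^2\Big)\quad\text{in }L^{p+1}_{\rm loc}(\R^d_z),
\]
locally uniformly in $t<0$.
\end{theorem}

\begin{remark}
On the way we show that $\|u_\tau(t)-v(t)\|_{L^2}\lesssim\tau(t+\tau)^{-1/2}$ on compact subintervals of $[0,T)$. Hence the rate $\tau^{1/2}$ of \cite{IM21} improves to $\tau$ at positive times.
\end{remark}

\begin{remark}
If $k<d$, we only confine the coefficient of $\tau\log L$ to the interval $[-d/2,-k/2]$. Also, Theorems \ref{thm2} and \ref{thm3} do not describe the times with $T_\tau-t=o(\tau)$.
\end{remark}

\subsection{Plan of proofs}
We divide the life of $u_\tau$ into three periods.

In the first period, which ends at a fixed $t_0<T$, we show that $u_\tau-v$ becomes $O(\tau)$ in a uniformly local energy norm at the scale $\sqrt\tau$. This norm replaces the $L^\infty$-norm, which may be infinite for $u_\tau$. This is done in Section \ref{sec2}.

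In the second period we compare $u_\tau$ with $v$ read on a delayed clock, plus a corrector that solves the linearized heat equation. The clock produces the term $\gamma\tau L$ and the corrector produces the term $\tau\log L$. The Gronwall inequality is not sufficient here, since it loses a power of $|\log(T-t)|$; compare Groisman, Rossi and Zaag \cite{GRZ03}. In Section \ref{sec3} we start from the Liouville theorem of Merle and Zaag \cite{MZ00} and prove a semiconcavity estimate for $|v|^{1-p}$, with the sharp constant and an integrable error. It refines the uniform estimates of \cite{MZ98b} and yields supersolutions without loss. Its proof is a maximum principle for the Hessian in the spirit of Hamilton \cite{Ham93}; see \cite{ACCM21} for a different matrix inequality for \eqref{NLH}. The damped wave equation has no such comparison principle. In Section \ref{sec4} we therefore apply the supersolutions to a parabolic part of the error, and control the rest by a local energy estimate.

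The third period has length $\tau L^\varsigma$ with a small $\varsigma>0$. At its beginning the solution is almost constant on the base of each light cone, so it follows \eqref{ODE}. A weighted form of Levine's concavity argument \cite{Lev74} then forces blow-up. This is done in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Implicit constants may depend on $d,p,v$ and the bounds in \eqref{data}, but never on $\tau$, which is small. We write $\cN(u)=|u|^{p-1}u$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and
\[
b=\frac{p+1}p,\quad\theta=\frac{d(p-1)}{2(p+1)}<1,\quad\alpha=\min\Big\{p-1,\frac12\Big\},\quad\mu=\frac\alpha4,\quad\varsigma=\frac{\alpha^2}9 .
\]
The spaces $C^\alpha$ and $C^{2+\alpha}$ are parabolic H\"older spaces. We often use
\begin{equation}\label{taylor}
|\cN'(u+h)-\cN'(u)|\lesssim|u|^{p-1-\alpha}|h|^\alpha+|h|^{p-1}.
\end{equation}

For $1\le m<\infty$ and $1\le r\le\infty$ we define
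\begin{gather*}
\|F\|_{m,r}=\bigg\|\bigg(\frac1{|B(x,\sqrt\tau)|}\int_{B(x,\sqrt\tau)}|F|^m\bigg)^{\frac1m}\bigg\|_{L^r_x},\\
\tri h_r=\|h\|_{2,r}+\sqrt\tau\|\nabla h\|_{2,r}+\tau\|\partial_th\|_{2,r}.
\end{gather*}
For $\tau=1$, the first norm is equivalent to the $\ell^r$-norm of the sequence $\|F\|_{L^m(\mathcal Q_j)}$, where $\mathcal Q_j=j+[0,1)^d$, $j\in\mathbb Z^d$. It increases with $m$, and $\|F\|_{r,r}=\|F\|_{L^r}$. By the Sobolev inequality and the inclusion $\ell^{r_1}\subset\ell^{r_2}$ for $r_1\le r_2$,
\begin{equation}\label{norms}
\|h\|_{p+1,r}\lesssim\tri h_r,\qquad\|F\|_{m,r_2}\lesssim\tau^{-\frac d2(\frac1{r_1}-\frac1{r_2})}\|F\|_{m,r_1}.
\end{equation}
The scaling $u\mapsto\tau^\beta u(\tau t,\sqrt\tau y)$ reduces \eqref{NLDW} to the case $\tau=1$.

\subsection{Symbols}
Let $\cD_\tau(t)g$ solve the linear damped wave equation with data $(0,g)$. The symbol of $\cD_1(t)$ is
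\[
\frac{e^{t\lambda^+}-e^{t\lambda^-}}{\lambda^+-\lambda^-},\qquad\lambda^\pm=\frac{-1\pm\sqrt{1-4|\xi|^2}}2 .
\]
Put $\iota(t)=(\tau/(t+\tau))^{1/2}$. The next lemma is a local form of the well-known diffusion phenomenon (see e.g. \cite{Nar04}).

\begin{lemma}\label{lem:lin}
Let $1\le r_1\le r_2\le\infty$, $n=\frac d2(\frac1{r_1}-\frac1{r_2})$, $j\ge0$ and $t\ge0$. Then
\begin{align*}
\|\nabla^je^{(t+\tau)\Delta}F\|_{L^{r_2}}&\lesssim(t+\tau)^{-n-j/2}\|F\|_{1,r_1},\\
\|(\tau^{-1}\cD_\tau(t)-e^{(t+\tau)\Delta})F\|_{2,r_2}&\lesssim\iota(t)(t+\tau)^{-n}\|F\|_{b,r_1},\\
\|\partial_t\cD_\tau(t)F\|_{2,r_2}&\lesssim\iota(t)(t+\tau)^{-n}\|F\|_{2,r_1}.
\end{align*}
\end{lemma}

\begin{proof}
We may take $\tau=1$. The first estimate follows from the Gaussian kernel and the discrete Young inequality. For the other two, it suffices to bound the operator norm from $L^b(\mathcal Q_i)$, respectively $L^2(\mathcal Q_i)$, to $L^2(\mathcal Q_j)$ by
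\begin{equation}\label{kernel}
C(1+t)^{-1-d/2}\big\langle(i-j)/\sqrt{1+t}\,\big\rangle^{-d-1}.
\end{equation}
If $|i-j|>t+2\sqrt d$, only the Gaussian contributes, by finite speed of propagation, and \eqref{kernel} holds.

Otherwise $e^{-ct}$ is bounded by \eqref{kernel}. Let $\chi(\xi)$ be a cut-off that equals $1$ near $0$ and is supported in $|\xi|\le1/4$. The two symbols are
\[
\chi\Big(\frac{e^{t\lambda^+}}{\lambda^+-\lambda^-}-e^{-(1+t)|\xi|^2}\Big)+O(e^{-ct}\langle\xi\rangle^{-1}),\qquad
\chi\frac{\lambda^+e^{t\lambda^+}}{\lambda^+-\lambda^-}+O(e^{-ct}).
\]
The remainders are acceptable because $L^b\subset H^{-1}$. On the support of $\chi$ we have $\lambda^+=-|\xi|^2+O(|\xi|^4)\le-|\xi|^2$. Hence, as functions of $\eta=\sqrt{1+t}\,\xi$, the main terms and each of their derivatives are $O((1+t)^{-1}e^{-|\eta|^2/2})$. Their kernels therefore satisfy \eqref{kernel}.
\end{proof}

If $\tau\partial_t^2h+\partial_th-\Delta h=F$ for $t\ge t_0$, then
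\[
h(t)=\frac1\tau\cD_\tau(t-t_0)(h+\tau\partial_th)(t_0)+\partial_t\cD_\tau(t-t_0)h(t_0)+\int_{t_0}^t\frac1\tau\cD_\tau(t-t')F(t')\,dt'.
\]
We define the \emph{parabolic part} of $h$ by
\begin{equation}\label{defZ}
Z(t)=e^{(t-t_0+\tau)\Delta}(h+\tau\partial_th)(t_0)+\int_{t_0}^te^{(t-t'+\tau)\Delta}F(t')\,dt'.
\end{equation}
It solves $\partial_tZ-\Delta Z=e^{\tau\Delta}F$, and Lemma \ref{lem:lin} gives
\begin{equation}\label{hZ}
\|h-Z\|_{2,\infty}+\sqrt\tau\|\nabla Z\|_{L^\infty}\lesssim\iota(t-t_0)\tri{h(t_0)}_\infty+\int_{t_0}^t\iota(t-t')\|F(t')\|_{b,\infty}\,dt'.
\end{equation}

\subsection{Lemmas}
We use the standard subcritical theory of \eqref{NLDW} (see \cite{GV89,IM21}). The problem is locally well-posed in $H^1\times L^2$ for a time depending only on $\tau$ and the norm of the data, the speed of propagation is $\tau^{-1/2}$, and the local energy identity holds. By finite speed of propagation, the same is true for data with $\tri u_\infty<\infty$.

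A finite energy solution also continues as long as $\tri u_\infty$ is bounded. Indeed, the Gagliardo--Nirenberg inequality on cubes then gives $\|u\|_{L^{p+1}}^{p+1}\le\frac12\|\nabla u\|_{L^2}^2+C_\tau\|u\|_{L^2}^2$. The decay of the energy and the Gronwall inequality then bound the $H^1\times L^2$-norm.

For \eqref{NLH} we recall the following facts (see \cite{QS19}). The solution belongs to $C([0,T);H^1)$, is classical for $t>0$, and tends to $0$ as $|x|\to\infty$, locally uniformly in $t\in(0,T)$. We have $\|v(t)\|_{L^\infty}\ge\kappa(T-t)^{-\beta}$. For $t_0<T$, the $L^{p+1}$-theory and the energy identity give
\begin{equation}\label{heatloc}
\|v(t)\|_{L^\infty}\lesssim t^{-\theta\beta}\quad(0<t\le t_0),\qquad\partial_tv\in L^2((0,t_0)\times\R^d).
\end{equation}
We need two deeper results. Both hold for sign-changing solutions and all subcritical $p$.

\begin{lemma}[Giga--Kohn \cite{GK87}, Giga--Matsui--Sasayama \cite{GMS04}]\label{lem:typeI}
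We have $\|v(t)\|_{L^\infty}\lesssim(T-t)^{-\beta}$ on $[T/2,T)$.
\end{lemma}

\begin{lemma}[Merle--Zaag \cite{MZ00}]\label{lem:liou}
Let $\tilde v$ solve $\partial_t\tilde v-\Delta\tilde v=\cN(\tilde v)$ on $(-\infty,0)\times\R^d$ with $|\tilde v|\le C|t|^{-\beta}$. Then $\tilde v=0$, or $\tilde v=\pm\kappa(T_0-t)^{-\beta}$ for some $T_0\ge0$.
\end{lemma}

An \emph{approximate solution} is a function $\bar u$ whose derivatives of order at most two are continuous and bounded on compact time intervals. Given such $\bar u$ and a solution $u$ of the damped wave equation, we always write
\[
h=u-\bar u,\qquad\cG=\cN(\bar u+h)-\cN(\bar u),\qquad\cR=\tau\partial_t^2\bar u+\partial_t\bar u-\Delta\bar u-\cN(\bar u).
\]
Thus $\tau\partial_t^2h+\partial_th-\Delta h=\cG-\cR$.

\begin{lemma}[Local energy estimate]\label{lem:energy}
For $A\ge1$ there are $\eta_A,c_A,C_A>0$ with the following property. Suppose that $\tau^\beta|\bar u|+\tau^\gamma|\partial_t\bar u|\le A$ and $\tau^\beta\tri h_\infty\le\eta_A$ on $[t_0,t]$. Then, for $2\le r\le\infty$,
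\[
\tri{h(t)}_r^2\le C_Ae^{-c_A\frac{t-t_0}\tau}\tri{h(t_0)}_r^2+\frac{C_A}\tau\int_{t_0}^te^{-c_A\frac{t-t'}\tau}\big(\|h\|_{2,r}^2+\tau^2\|\cR\|_{2,r}^2\big)dt'.
\]
\end{lemma}

\begin{proof}
We may take $\tau=1$. If $p\le2$, we set $F=|h|^{p+1}/(p+1)$ and note that $|\cG-\cN(h)|\le p|\bar u|^{p-1}|h|$. If $p>2$, we set $F=\int_0^h(\cN(\bar u+h')-\cN(\bar u))dh'$, so that $\partial_tF=\cG h_t+\bar u_t(\cG-\cN'(\bar u)h)$. In both cases
\[
|\cG h_t-\partial_tF|\le\tfrac1{16}h_t^2+C(h^2+|h|^{p+1}),\qquad|F|+|h\cG|\le C(h^2+|h|^{p+1}).
\]
Let $\phi=e^{-\langle\cdot-x\rangle/4}$. The multiplier $\phi(2h_t+h)$ gives
\begin{multline*}
\frac d{dt}\int\phi\Big(h_t^2+|\nabla h|^2+hh_t+\frac{h^2}2-2F\Big)+\int\phi(h_t^2+|\nabla h|^2)\\
=\int\phi\big(2(\cG h_t-\partial_tF)+\cG h\big)-\int(\nabla\phi\cdot\nabla h+\phi\cR)(2h_t+h).
\end{multline*}
This identity follows from the local energy identity for $u$ and the weak form of the equation, because the $u$-derivative of $F-|u|^{p+1}/(p+1)$ is locally in $L^2$.

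The Sobolev inequality on cubes gives $\int\phi|h|^{p+1}\lesssim\eta_A^{p-1}\int\phi(h^2+|\nabla h|^2)$. Let $\mathcal E(t,x)$ be the first integral above plus $M\int\phi h^2$. For large $M$ and small $\eta_A$ we obtain
\[
\mathcal E\approx\int\phi(h_t^2+|\nabla h|^2+h^2),\qquad\partial_t\mathcal E\le-c\,\mathcal E+C\int\phi(h^2+\cR^2).
\]
It remains to integrate in time and take the $L^{r/2}_x$-norm.
\end{proof}

\subsection{Convergence with the rate $\tau$}
Put $\hat t=t+\tau$ and $\nu(r)=\frac12+\frac d2(\frac12-\frac1r)$. Note that $\nu(p+1)=\frac{1+\theta}2<1$ and $\nu(\infty)=\nu(p+1)+\theta\beta$.

\begin{proposition}\label{prop:early}
Let $0<t_0<T$. For small $\tau$ we have $T_\tau>t_0$ and
\[
\tri{u_\tau(t)-v(t+\tau)}_r\lesssim\tau\,\hat t^{-\nu(r)}\qquad(0\le t\le t_0,\ 2\le r\le\infty).
\]
\end{proposition}

\begin{proof}
By \eqref{heatloc}, $t^\beta v$ is bounded. The interior Schauder estimate for the linear equation satisfied by $v_t$ then gives
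\[
|v_t(t,x)|^2+t^2|v_{tt}(t,x)|^2\lesssim t^{-1-d/2}\int_{t/2}^t\int_{B(x,\sqrt t)}v_t^2 .
\]
Hence $\|v_t\|_{L^r}+t\|v_{tt}\|_{L^r}\lesssim t^{-\nu(r)}$. The equation also gives $\|v_t\|_{H^{-1}}\lesssim1$. Take $\bar u=v(\cdot+\tau)$, so that $\cR=\tau\bar u_{tt}$. By \eqref{data} and \eqref{norms},
\[
\|(h+\tau h_t)(0)\|_{H^{-1}}\lesssim\tau,\qquad\tri{h(0)}_r\lesssim\tau^{1-\nu(r)},\qquad\|\cR\|_{L^r}\lesssim\tau\hat t^{-1-\nu(r)}.
\]
We estimate $\|h(t)\|_{2,r}$ by the Duhamel formula and Lemma \ref{lem:lin}.

\smallskip\noindent\textbf{The data and $\cR$.}
The data contribute $O(\tau\hat t^{-\nu(r)})$: we use the $H^{-1}$-bound for the heat operator and the bound on $\tri{h(0)}_2$ for the rest. The integral of $\cR$ over $[t/2,t]$ obeys the same bound. On $[0,t/2]$, the operator $\tau^{-1}\cD_\tau-e^{(\cdot+\tau)\Delta}$ contributes at most
\[
C\iota(t)\,\hat t^{\frac12-\nu(r)}\int_0^\infty\tau(t'+\tau)^{-3/2}dt'\lesssim\tau\hat t^{-\nu(r)}.
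\]
In $\tau\int_0^{t/2}e^{(\hat t-t')\Delta}\bar u_{tt}\,dt'$ we integrate by parts and use $\|\bar u_t\|_{H^{-1}}\lesssim1$. This gives the same bound again.

\smallskip\noindent\textbf{The nonlinear term.}
We work on the largest interval in $[0,t_0]$ on which
\begin{equation}\label{boot0}
\tri h_{p+1}+\hat t^{\theta\beta}\tri h_\infty\le1.
\end{equation}
There the H\"older inequality gives $\|\cG\|_{L^b}\lesssim\tri h_{p+1}$ and $\|\cG\|_{b,r}\lesssim\hat t^{-\theta}\tri h_r$. For $\lambda\ge1$, let $M$ be the supremum of $\tau^{-1}e^{-\lambda t}\hat t^{\nu(r)}\tri{h(t)}_r$ over this interval and $r\in[2,\infty]$. We use the first bound for $\cG$ on $[0,t/2]$ and the second on $[t/2,t]$. Since $\frac d2(\frac1b-\frac1r)=\theta+\nu(r)-\nu(p+1)$, the contribution of $\cG$ is at most
\[
CM\tau e^{\lambda t}\hat t^{-\nu(r)-\theta}\big(te^{-\lambda t/2}+\min\{t,\lambda^{-1}\}\big)\lesssim\lambda^{\theta-1}M\tau e^{\lambda t}\hat t^{-\nu(r)}.
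\]

\smallskip\noindent\textbf{Conclusion.}
Lemma \ref{lem:energy} applies because $\theta<1$. Since $\hat t/(t'+\tau)\le1+(t-t')/\tau$, it yields $M\le C+C\lambda^{\theta-1}M$. We fix a large $\lambda$ and get $M\lesssim1$. The left side of \eqref{boot0} is then $O(\tau^{(1-\theta)/2})$, so the interval is all of $[0,t_0]$.
\end{proof}

\section{The heat equation near the blow-up time}\label{sec3}

In this section $\tau$ does not appear. We set
\begin{gather*}
\delta=T-t,\qquad s=-\log\delta,\qquad D=\delta\partial_t,\qquad\tn=\sqrt\delta\,\nabla,\qquad\tD=\delta\Delta,\\
W=\kappa^{-1}\delta^\beta v,\qquad Q=(\beta\kappa)^{-1}\delta^\gamma v_t,\qquad\zeta=|W|^{p-1},\qquad V=p|v|^{p-1}=\gamma\zeta/\delta .
\end{gather*}
Thus $D$ is the derivative in $s$ at fixed $x$. The linearized operator and its normalized form are
\[
\cL=\partial_t-\Delta-V,\qquad\cP=D-\tD+\gamma(1-\zeta),\qquad\cL(\delta^{-\gamma}F)=\delta^{-\gamma-1}\cP F .
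\]
We have
\begin{equation}\label{eqW}
(D-\tD)W=-\beta(1-\zeta)W,\qquad Q=\cN(W)+(p-1)\tD W,\qquad\cP Q=0.
\end{equation}
By Lemma \ref{lem:typeI} and the Schauder estimates, $W$ and $Q$ are bounded in $C^{2+\alpha}$, and $\zeta$ and $DQ$ in $C^\alpha$. Here and below, such norms are taken on $[t-\delta,t]\times\R^d$ after parabolic rescaling to unit size. All statements in this section concern large $s$.

\subsection{Flatness}
The following lemma is essentially contained in \cite{GK89,MZ98a,MZ00}. We include a proof of the form we need.

\begin{lemma}\label{lem:flat}
There is $t_*<T$ such that the following hold on $[t_*,T)$.
\begin{enumerate}
\item $\|W\|_{L^\infty}\to1$ and $\|\tn W\|_{L^\infty}+\|\tn^2W\|_{L^\infty}\to0$ as $t\to T$.
\item If $|W(t,x)|\le1/2$, then $|W(t',x)|\le1/2$ for all $t'\ge t$.
\item At a blow-up point $a$, $W(t,a)$ tends to $1$ or $-1$. If $t_n\to T$ and $|W(t_n,x_n)|>1/2$, then $(x_n)$ is bounded and its limit points are blow-up points. In particular, blow-up points exist.
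\item For each $\eta>0$ we have $|\nabla v|^{2p/(p+1)}+|\nabla^2v|\le\eta|v|^p+C_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(t',x')$ put $\tilde v(t,y)=\lambda^\beta v(T+\lambda t,x'+\sqrt\lambda y)$, where $\lambda=T-t'$. Along any sequence with $t'\to T$, a subsequence of $\tilde v$ converges locally, with two space derivatives, to one of the functions in Lemma \ref{lem:liou}. Since $\|W\|_{L^\infty}\ge1$, this gives (1). Hence $DW=-\beta(1-\zeta)W+o(1)$ uniformly in $x$, which gives (2). We also arrange that $|\tn W|\le1/4$ for $t\ge t_*$.

Suppose $t'\ge t_*$ and $|W(t',x')|\le1/4$. By (2), $|\tilde v|\le\frac\kappa2|t|^{-\beta}$ for $-1\le t<0$ and $|y|\le1$. For small $c$, the function $\frac{3\kappa}4(c(1-|y|^2)^2-t)^{-\beta}$ is a supersolution there and dominates $|\tilde v|$ on the parabolic boundary. Therefore
\begin{equation}\label{epsreg}
\tilde v\text{ is bounded in }C^{2+\alpha}([-1,0)\times B(0,\tfrac14)),\text{ uniformly in such }(t',x').
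\end{equation}
Thus $|W(t,a)|>1/4$ for $t\ge t_*$ at a blow-up point, and the equation for $DW$ gives $W(t,a)\to\pm1$. The rest of (3) follows from (2) and the decay of $v(t_*)$ at infinity.

Suppose that (4) fails with $C_\eta=n$ at $(t_n,x_n)$. Then $t_n\to T$, and $|W(t_n,x_n)|<1/4$ for large $n$ by (1). Let $t_n'$ be the first time in $[t_*,t_n]$ with $|W(t_n',x_n)|\le1/4$. By \eqref{epsreg} we have $t_n'\to T$, so $|W(t_n',x_n)|=1/4$. Along a subsequence, the rescalings at $(t_n',x_n)$ converge to a function of $t$ alone, of modulus at least $\kappa/4$ on $[-1,0)$. By \eqref{epsreg} the convergence, with two space derivatives, is uniform up to $t=0$. This contradicts the choice of $(t_n,x_n)$.
\end{proof}

\subsection{Semiconcavity}
Where $v\ne0$ we define
\[
\psi=\beta|v|^{1-p},\qquad\Psi=\psi/\delta=|W|^{1-p},\qquad E=\Psi-1,\qquad G=|\nabla\psi|^2/\psi .
\]
The function $\psi$ is smooth and satisfies
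\begin{equation}\label{eqpsi}
\psi_t=-1+\Delta\psi-\gamma G=-1-\Delta v/\cN(v).
\end{equation}
We have $\min_xE\le0$, because $\|W\|_{L^\infty}\ge1$.

\begin{proposition}\label{prop:semi}
There are $K>0$ and a function $\Lambda(s)=\frac1{2\gamma s}+O(s^{-2}\log s)$ such that, for large $s$ and $|v|\ge K$,
\[
\nabla^2\psi\le\Lambda(1+42\gamma\Lambda E)\,\mathrm{Id},\qquad E\ge-4d\Lambda,\qquad G\le4\Lambda(E+4d\Lambda).
\]
\end{proposition}

\begin{proof}
Let $\cM=\delta(\partial_t-\Delta+2\gamma\psi^{-1}\nabla\psi\cdot\nabla)$. For a unit vector $e$, \eqref{eqpsi} gives
\begin{equation}\label{eqHess}
\cM\Psi=E+\gamma G,\qquad\cM\psi_{ee}=\frac\gamma\Psi\Big(G\psi_{ee}-2\Big|\nabla\psi_e-\frac{\psi_e\nabla\psi}\psi\Big|^2\Big).
\end{equation}
Put $C_1=42\gamma$ and $C_2=300\gamma d$. Fix $\Lambda_0>0$ with $2C_1\Lambda_0\le1$ and $C_2\Lambda_0\le\gamma$. By Lemma \ref{lem:flat}(4), there is $K$ with $|\nabla^2\psi|\le\Lambda_0/2$ on $\{|v|\ge K\}$. For $s_0$ to be chosen, define
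\[
\Lambda'=-2\gamma\Lambda^2+C_2\Lambda^3,\qquad\Lambda(s_0)=\Lambda_0,\qquad\Upsilon=\Lambda+C_1\Lambda^2E .
\]
Since $(1/\Lambda)'=2\gamma-C_2\Lambda\in[\gamma,2\gamma]$, the function $\Lambda$ has the stated expansion. On $\{|v|=K\}$ we have $E=\beta K^{1-p}e^s-1$. We may therefore take $s_0$ so large that, for $s\ge s_0$, we have $\|v\|_{L^\infty}>K$, $\Psi\ge2/3$, and $\Upsilon\ge\Lambda_0$ on $\{|v|=K\}$. Then $0<\Upsilon\le2\Lambda\Psi$, and $\psi_{ee}<\Upsilon$ on the parabolic boundary of $\{|v|>K,\ s>s_0\}$.

\smallskip\noindent\textbf{The first inequality at a time $s_1\ge s_0$ implies the other two at that time.}
By \eqref{eqHess}, $\psi_{ee}$ is a subsolution for $\cM-\gamma G/\Psi$, while
\[
(\cM-\gamma G/\Psi)(\Psi e^{s/2})=(\tfrac32\Psi-1)e^{s/2}\ge0 .
\]
The maximum principle gives $\psi_{ee}\le2\Lambda(s_1)\Psi e^{(s-s_1)/2}$ on $\{|v|\ge K,\ s\ge s_1\}$. At a minimum point of $\psi(t)$ we have $\Psi\le1$, and so $\psi_t\le-1+2d\Lambda(s_1)e^{(s-s_1)/2}$ there. We integrate this bound for the derivative of $\min\psi$ up to the time $T$, at which $\min\psi$ vanishes. The result is $\min E(s_1)\ge-4d\Lambda(s_1)$.

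Next, move from a point $x$ with $|v|\ge K$ along the straight line in the direction $-\nabla\psi(x)$. As long as $\psi$ decreases, we stay in $\{|v|\ge K\}$ and the second derivative of $\psi$ is at most $\Upsilon(x)$. As in Glaeser's inequality, this gives $|\nabla\psi|^2\le2\Upsilon(\psi-\min\psi)$ at $x$. The bound for $G$ follows.

\smallskip\noindent\textbf{Proof of the first inequality.}
Otherwise there is a first time at which $\psi_{ee}=\Upsilon$ for some $e$ at some interior point. There $\cM(\psi_{ee}-\Upsilon)\ge0$, and the previous step applies. We keep only the $e$-component of the square in \eqref{eqHess}, and use $\Upsilon^2/\Psi\ge2\Lambda\Upsilon-\Lambda^2\Psi$. This gives
\[
\cM\psi_{ee}\le\frac\gamma\Psi(5G\Upsilon-2\Upsilon^2)\le40\gamma\Lambda^2(E+4d\Lambda)-2\gamma\Lambda^2(1+2C_1\Lambda E-E).
\]
On the other hand, $\cM\Upsilon\ge\Lambda'(1+2C_1\Lambda E)+C_1\Lambda^2E$. Since $1+2C_1\Lambda E\ge2/3$, we arrive at the contradiction
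\[
\cM(\psi_{ee}-\Upsilon)\le160\gamma d\Lambda^3-C_2\Lambda^3(1+2C_1\Lambda E)<0.\qedhere
\]
\end{proof}

We introduce two weights, which satisfy $\fe^2\lesssim\fn$:
\[
\fe=\big|1-|W|\big|+s^{-1},\qquad\fn=(1-|W|)^2+s^{-3/2}.
\]

\begin{lemma}\label{lem:der}
The following estimates hold.
\begin{enumerate}
\item $\|W\|_{L^\infty}=1+O(1/s)$ and $|\tn W|\lesssim(\fe/s)^{1/2}$ on $\R^d$.
\item $|\tn^jW|\le C_j(\fe/s)^{1/2}\le C_j\fe$ on $\{|W|\ge1/2\}$, for each $j\ge1$.
\item $-p\tD W\le\frac d{2s}+C\fn$ on $\{W\ge1/2\}$.
\item $\|\tn^2W\|_{L^\infty}+\|\tn^2Q\|_{L^\infty}\lesssim s^{-\varsigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\tn W|^2=\beta^2\Psi^{1-2\gamma}G\lesssim G/\Psi$ and $|E|/\Psi=|1-\zeta|$. So (1) follows from Proposition \ref{prop:semi} on $\{|v|\ge K\}$. Elsewhere $\nabla v$ is bounded, by Lemma \ref{lem:flat}(4), and (1) is clear. For $W>0$ we have $-\tD W\le\beta\Psi^{-\gamma}\Delta\psi$, which gives (3).

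For (2), let $W(t,x)\ge1/2$. For small $c$ we have $W\ge1/4$ on $\mathcal C=[t-c\delta,t]\times B(x,c\sqrt\delta)$, where $\cN$ is smooth. Interior estimates for the equation of $\nabla v$ give $|\tn^jW(t,x)|\lesssim\sup_{\mathcal C}|\tn W|$. It remains to show that $\sup_{\mathcal C}\fe\lesssim\fe(t,x)$. For large $C$, the function $\tilde\fe=1+C/s-W$ satisfies $\tilde\fe\gtrsim\fe$ on $\R^d$, and $\tilde\fe\approx\fe$ where $W\ge0$. By (1) and \eqref{eqW}, $|\tn\log\tilde\fe|\lesssim1$ and $(D-\tD)\tilde\fe\ge-C'\tilde\fe$. Hence, for $(t',x')\in\mathcal C$,
\[
\tilde\fe(t,x)\gtrsim\big(e^{(t-t')\Delta}\tilde\fe(t')\big)(x)\gtrsim\tilde\fe(t',x').
\]

Finally, interpolation between $|\tn W|\lesssim s^{-1/2}$ and the $C^{2+\alpha}$-bound gives $|\tn^2W|\lesssim s^{-\alpha/3}$. By \eqref{eqW}, the oscillation of $Q$ on balls of radius $\sqrt\delta$ is then $O(s^{-\alpha/3})$. A second interpolation gives (4).
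\end{proof}

\subsection{The corrector}
For $F\in C^2(\R)$, \eqref{eqW} gives
\begin{equation}\label{chain}
\cP F(W)=\beta(1-\zeta)\big(pF(W)-WF'(W)\big)-F''(W)|\tn W|^2 .
\end{equation}
Define $\Phi=(1+|W|^{2p})(1-s^{-1/2})$. By \eqref{chain} and Lemma \ref{lem:der}(1),
\[
\cP\Phi\ge c(1-|W|)^2-C\fe/s+\tfrac12s^{-3/2}.
\]
Therefore, for large $s$,
\begin{equation}\label{super}
\Phi\approx1,\qquad|D\Phi|\lesssim1,\qquad\cP\Phi\gtrsim\fn .
\end{equation}
In particular, a source of size $O(\fn)$ produces a bounded solution. We now fix $s_0$ so that all the above estimates hold for $s\ge s_0$, and define the corrector $\Omega$ by
\[
\cP\Omega=-DQ\quad(s>s_0),\qquad\Omega|_{s=s_0}=0 .
\]
Let $\Omega_1$ solve the same problem with the source $-p\tD W$.

\begin{proposition}\label{prop:cor}
We have $\Omega-\Omega_1=O(1)$, $\|\Omega\|_{C^{2+\alpha}}\lesssim\log s$, and
\[
\sgn(W)\,\Omega\le\frac d2\log s+C\quad\text{on }\{|W|\ge1/2\}.
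\]
\end{proposition}

\begin{proof}
On $\{|W|\ge3/4\}$, \eqref{eqW} and Lemma \ref{lem:der}(2) give
\begin{gather*}
-DQ=-\tD Q+\gamma(1-\zeta)Q=-p\tD W-(p-1)\tD^2W+\gamma(1-\zeta)W+O(\fe^2),\\
\cP W=(1-\zeta)W,\qquad\cP\tD^2W=-\tD^2W+O(\fe^2).
\end{gather*}
In the last formula we used $D\tD^2=\tD^2D-2\tD^2$. Let $\chi$ be a smooth function that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-\frac34,\frac34)$. The function $\Omega_0=\gamma W+(p-1)\chi(W)\tD^2W$ is bounded, and
\[
\cP(\Omega-\Omega_1-\Omega_0)=O(\fn).
\]
This also holds on $\{|W|\le3/4\}$, where every term is bounded and $\fn\approx1$. Comparison with $C\Phi$ gives $\Omega-\Omega_1=O(1)$.

Since $\zeta\le1+C/s$, Lemma \ref{lem:der} gives a constant $C_0$ such that
\[
-p\tD W\le\begin{cases}\frac d{2s}W^p+C_0\fn&\text{if }W\ge1/2,\\ C_0\fn&\text{if }|W|\le1/2,\\ \frac{C_0}s|W|^p+C\,(1-\zeta)&\text{if }W\le-1/2.\end{cases}
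\]
Choose a smooth $F\ge0$ with $F(W)=\frac d2W^p$ for $W\ge\frac12$, $F(W)=C_0|W|^p$ for $W\le-\frac12$, and $pF-WF'\ge0$. To construct it, use these formulas for $|W|\ge\frac14$, extend them smoothly, and add a large multiple of a cut-off that is nonincreasing in $|W|$, equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. By \eqref{chain},
\[
\cP(F(W)\log s)\ge\frac{F(W)}s-C\fe\frac{\log s}s\ge\frac{F(W)}s-C\fn .
\]
Let $\chi_-\ge0$ be smooth, with $\chi_-=1$ on $(-\infty,-\frac12]$ and $\chi_-=0$ on $[0,\infty)$. Then $\cP\chi_-(W)$ equals $0$, $O(\fn)$ and $\gamma(1-\zeta)$ in the three regions above. The comparison principle now gives
\[
\Omega_1\le F(W)\log s+C'\chi_-(W)+C''\Phi
\]
for suitable $C'$ and $C''$. We apply the same argument to $-v$. Together with $|W|\le1+C/s$ and the Schauder estimate, this proves the proposition.
\end{proof}

We now compute $\Omega$ at a blow-up point $a$. After replacing $v$ by $-v$ if necessary, we have $W(t,a)\to1$. We use the variable $y=(x-a)/\sqrt\delta$, and write $\av\cdot$ for the average with respect to $\rho=(4\pi)^{-d/2}e^{-|y|^2/4}$.

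\begin{lemma}\label{lem:point}
The expansion \eqref{rank} holds, and
\[
\av W=1+O(s^{-2}),\qquad\av\Omega=\frac{k(a)}2\log s+O(1).
\]
\end{lemma}

\begin{proof}
In the variables $(s,y)$ we have $D-\tD=\partial_s+\mathcal A$, where $\mathcal A=-\Delta+\frac12y\cdot\nabla$. This operator is self-adjoint on $L^2_\rho$, with eigenvalues $n/2$ on the Hermite polynomials of degree $n$. The bounded function $w=1-W$ satisfies
\[
\partial_sw+\mathcal Aw=w-\tfrac p2w^2+O(|w|^3).
\]
By Lemma \ref{lem:der}(1), $(w+C/s)^{1/2}$ has Lipschitz constant $O(s^{-1/2})$ in $y$. Hence $|w|\lesssim|m|+\langle y\rangle^2/s$, where $m=\av w$. It follows that $m'=m+O(m^2+s^{-2})$. Since $m\to0$, integration from $s=\infty$ gives $m=O(s^{-2})$. Thus $|w|+|\nabla w|\lesssim\langle y\rangle^2/s$.

We continue as in \cite{FK92,FL93}. The nonlinear terms are $O(s^{-2})$ in $L^2_\rho$. We integrate the modes $n\le1$ backward and the modes $n\ge3$ forward, and obtain
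\[
w=\tfrac12y\cdot\mathsf Ay-\tr\mathsf A+O_{L^2_\rho}(s^{-2}),\qquad\mathsf A=\av{\nabla^2w}=O(1/s).
\]
Projection onto $n=2$ gives $\mathsf A'=-2p\mathsf A^2+O(s^{-3})$. So the bounded symmetric matrix $\mathsf B=2ps\mathsf A$ satisfies $d\mathsf B/d\log s=\mathsf B-\mathsf B^2+O(1/s)$. Its ordered eigenvalues satisfy the same scalar equation almost everywhere. Each therefore converges to one of the hyperbolic equilibria $0$ and $1$, with an error $O(s^{-1/2})$. Consequently $\mathsf B=\Pi+O(s^{-1/2})$ for an orthogonal projection $\Pi$. Since $sw$ is locally equicontinuous, this proves \eqref{rank}.

Finally, $\partial_s\Omega_1+\mathcal A\Omega_1=-\gamma(1-\zeta)\Omega_1+p\Delta w$. The right side is $O(s^{-1}\log s)$ in $L^2_\rho$, because $|1-\zeta|+|\Delta w|\lesssim\fe\le|w|+1/s$. By the spectral gap, $\Omega_1-\av{\Omega_1}$ obeys the same bound. Moreover, $\av{1-\zeta}=(p-1)m+O(\av{w^2})=O(s^{-2})$. Hence
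\[
\frac d{ds}\av{\Omega_1}=p\tr\mathsf A+O(s^{-2}\log s)=\frac{k(a)}{2s}+O(s^{-3/2}).\qedhere
\]
\end{proof}

\section{Convergence with a delayed time}\label{sec4}

\subsection{The approximate solution}
Set $\omega=\beta\kappa\delta^{-\gamma}\Omega$. Then
\begin{equation}\label{eqomega}
\cL\omega=-\beta\kappa\delta^{-\gamma-1}DQ=\gamma v_t/\delta-v_{tt}.
\end{equation}
Since $\cN$ need not be smooth, we use the time average $\omega_\tau(t)=\int\omega(t-\tau r)\varphi(r)dr$, where $\varphi\in C_c^\infty(0,1)$ and $\int\varphi=1$. Fix $t_0=T-e^{-s_0-2}$, and define the delayed time $\sigma(t)$ for $t\ge t_0$ by
\begin{equation}\label{clock}
t=\sigma+\gamma\tau\log\frac{T-t_0}{T-\sigma}.
\end{equation}
\emph{In this section, $v$, $\omega$, $\omega_\tau$ and all quantities of Section \ref{sec3} are evaluated at $\sigma(t)$.} Thus $\delta=T-\sigma(t)$. We put $\eps=\tau/\delta$, so that $\sigma'=(1+\gamma\eps)^{-1}$. Let $t_1$ be the time at which
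\[
\eps=\eps_1:=L^{-\varsigma}.
\]
On $[t_0,t_1]$ we have $\log s\lesssim\log L\lesssim\eps^{-\eta}$ for every fixed $\eta>0$. We also have $\delta(t')\approx\delta(t)+t-t'$ for $t'\le t$.

Our approximate solution is $\bar u=v+\tau\omega_\tau$. By Proposition \ref{prop:cor},
\[
|\cL(\omega_\tau-\omega)|+\tau|\partial_\sigma^2\omega_\tau|\lesssim\delta^{-\gamma-1}\eps^{\alpha/2}\log L,\qquad|\tau\omega_\tau|\lesssim\delta^{-\beta}\eps\log L .
\]
Moreover, $\sigma'=1-\gamma\eps+O(\eps^2)$ and $\tau\sigma''=O(\eps^2)$. Using \eqref{taylor} and then \eqref{eqomega}, we find
\begin{equation}\label{res}
\cR=\tau\big(v_{\sigma\sigma}-\gamma v_\sigma/\delta+\cL\omega\big)+O(\tau\delta^{-\gamma-1}\eps^\mu)=O(\tau\delta^{-\gamma-1}\eps^\mu).
\end{equation}

Let $\cL_\tau=\partial_t-\Delta-V(\sigma(t))$. By \eqref{super}, $\cL_\tau(\delta^{-\gamma}\Phi)\ge-C\eps\delta^{-\gamma-1}$. Hence $\delta^{-\gamma}\Phi e^{C'\eps}$ is a supersolution for $\cL_\tau$ if $C'$ is large. It is comparable to $\delta^{-\gamma}$. For bounded $Y$ and $t_0\le t''\le t\le t_1$, the comparison principle therefore gives
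\begin{equation}\label{noloss}
\|\delta^\gamma Y(t)\|_{L^\infty}\lesssim\|(\delta^\gamma Y)(t'')\|_{L^\infty}+\int_{t''}^t\|\delta^\gamma\cL_\tau Y\|_{L^\infty}dt'.
\end{equation}

\subsection{Estimate of the difference}

\begin{proposition}\label{prop:mid}
For small $\tau$ we have $T_\tau>t_1$, and $\tri{u_\tau-\bar u}_\infty\lesssim\tau\delta^{-\gamma}$ on $[t_0,t_1]$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:early} gives $\tri{h(t_0)}_\infty\lesssim\tau$. We work on the largest interval in $[t_0,t_1]$ on which
\begin{equation}\label{boot1}
\tri h_\infty\le\tau\delta^{-\gamma}\log L .
\end{equation}
Write $\cG=Vh+\cG_1$. By \eqref{taylor}, \eqref{norms} and \eqref{res},
\[
\|\cG_1-\cR\|_{b,\infty}\lesssim\tau\delta^{-\gamma-1}\eps^\mu,\qquad\|\cG-\cR\|_{b,\infty}\lesssim\tau\delta^{-\gamma-1}\log L .
\]
Let $Z$ be the parabolic part of $h$. From \eqref{defZ} and \eqref{hZ} we get $\|Z\|_{L^\infty}\lesssim\tau\delta^{-\gamma}\log L$ and
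\begin{equation}\label{hZ2}
\|h-Z\|_{2,\infty}+\sqrt\tau\|\nabla Z\|_{L^\infty}\lesssim\tau\iota(t-t_0)+\tau\delta^{-\gamma}\eps^{1/2}\log L .
\end{equation}
Now
\[
\cL_\tau Z=e^{\tau\Delta}\big(V(h-Z)+\cG_1-\cR\big)+(e^{\tau\Delta}-1)(VZ).
\]
By the $C^\alpha$-bound for $\zeta$, the last term is at most $C\delta^{-1}(\eps^{\alpha/2}\|Z\|_{L^\infty}+\sqrt\tau\|\nabla Z\|_{L^\infty})$. Therefore
\begin{equation}\label{LZ}
|\cL_\tau Z|\lesssim\tau\delta^{-\gamma-1}\eps^\mu+\tau\delta^{-1}\iota(t-t_0).
\end{equation}
Since $\int_{t_0}^{t_1}(\eps^\mu/\delta+\delta^\beta)dt\lesssim1$, \eqref{noloss} improves the bound for $Z$ to $\|Z\|_{L^\infty}\lesssim\tau\delta^{-\gamma}$. By \eqref{hZ2}, $\|h\|_{2,\infty}$ obeys the same bound.

The hypotheses of Lemma \ref{lem:energy} hold, because $\tau^\beta\tri h_\infty\le\eps^\gamma\log L$. That lemma gives $\tri h_\infty\lesssim\tau\delta^{-\gamma}$, which improves \eqref{boot1} for small $\tau$.
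\end{proof}

\subsection{The solution at the time $t_1$}
We define
\[
\Gamma=\tau^\beta e^{\tau\Delta}(u_\tau+\tau\partial_tu_\tau)(t_1),
\]
and write $F^\xi=F(\cdot+\xi)-F$.

\begin{proposition}\label{prop:end}
At the time $t_1$ we have $\Gamma=\kappa\eps_1^\beta W+\eps_1^\gamma\varpi$, where
\[
\varpi=\beta\kappa\Omega+O(1),\qquad\|\varpi^\xi\|_{L^\infty}\lesssim\eps_1^\mu\quad\text{for }|\xi|\le\sqrt{\tau L}.
\]
\end{proposition}

\begin{proof}
Let $t_2<t_1$ be the time at which $\delta=\tau L^2$. On $[t_2,t_1]$ we have $s\approx L$, and the terms containing $\iota$ in \eqref{hZ2} and \eqref{LZ} are absorbed by the others. Also,
\[
(\tau\partial_t+1)e^{\tau\Delta}\tau h_t=\tau\Delta e^{\tau\Delta}\big((h-Z)+Z\big)+\tau e^{\tau\Delta}(\cG-\cR)=O(\tau\delta^{-\gamma}\eps^\mu).
\]
Since $t_1-t_2\approx\tau L^2$, it follows that $e^{\tau\Delta}\tau h_t(t_1)=O(\tau\delta^{-\gamma}\eps_1^\mu)$. At $t_1$, the same bound holds for $e^{\tau\Delta}(h-Z)$, $\tau(\omega_\tau-\omega)$ and $\tau(\bar u_t-v_\sigma)$. By Lemma \ref{lem:der}(4) it holds for $(e^{\tau\Delta}-1)v$ too. With $Y=\omega+Z/\tau$, we thus have
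\[
\varpi=e^{\tau\Delta}(\beta\kappa Q+\delta^\gamma Y)+O(\eps_1^\mu).
\]
This gives the first claim.

Let $|\xi|\le\sqrt{\tau L}$. On $[t_2,t_1]$, Lemma \ref{lem:der} and \eqref{eqW} give
\[
|W^\xi|\lesssim\eps^{1/2},\quad Q=\cN(W)+O(\eps_1),\quad DQ=-\gamma(1-\zeta)\cN(W)+O(\eps_1).
\]
Hence $|Q^\xi|+|(DQ)^\xi|\lesssim\eps^{1/2}+\eps_1$ and $\delta|V^\xi|\lesssim\eps^{\alpha/2}$. By \eqref{eqomega} and \eqref{LZ},
\[
|\cL_\tau(Y^\xi)|\le|(\cL_\tau Y)^\xi|+|V^\xi|\,\|Y\|_{L^\infty}\lesssim\delta^{-\gamma-1}(\eps^\mu+\eps_1).
\]
At $t_2$, the gradient bounds in Proposition \ref{prop:cor} and \eqref{hZ2} give $\delta^\gamma|Y^\xi|\lesssim L^{-1/2}\log L$. Now \eqref{noloss} yields, at $t_1$,
\[
\delta^\gamma|Y^\xi|\lesssim L^{-1/2}\log L+\eps_1^\mu+\eps_1\log L\lesssim\eps_1^\mu.\qedhere
\]
\end{proof}

\section{Blow-up of the damped wave}\label{sec5}

From now on $\eps=\eps_1$. For $c>0$, define $\Theta(c)>0$ by $(\cU+\cU')(-\Theta(c))=c$. Lemma \ref{lem:ode} shows that $\Theta$ is decreasing and that, as $c\to0$,
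\begin{equation}\label{Theta}
\Theta(c)=\beta c^{1-p}+p\log\frac1c+O(1),\qquad\Theta'(c)\sim-c^{-p}.
\end{equation}
Put $\Theta_\tau=\Theta(\|\Gamma\|_{L^\infty})$. Since $\|\Gamma\|_{L^\infty}\sim\kappa\eps^\beta$, we have $\Theta_\tau\sim1/\eps$. For $x\in\R^d$ we set
\[
U_x(t,y)=\tau^\beta u_\tau(t_1+\tau t,x+\sqrt\tau y),\qquad\bar U_x(t)=\sgn(\Gamma(x))\,\cU\big(t-\Theta(|\Gamma(x)|)\big),
\]
with $\bar U_x=0$ if $\Gamma(x)=0$. Both solve the equation with $\tau=1$, and we measure them in the norms with $\tau=1$. We choose $x_\tau$ with $|\Gamma(x_\tau)|\ge\|\Gamma\|_{L^\infty}-\eps^{\gamma+1}$. By \eqref{Theta}, $\Theta(|\Gamma(x_\tau)|)=\Theta_\tau+o(1)$.

\begin{proposition}\label{prop:last}
We have $T_\tau=t_1+\tau\Theta_\tau+o(\tau)$. For any $\eta,R>0$,
\[
\big\|(U_x-\bar U_x,\partial_tU_x-\bar U_x')(t)\big\|_{H^1\times L^2(B(0,R))}=o\big(\cU(t-\Theta_\tau)\big)
\]
uniformly in $x\in\R^d$ and $0\le t\le\Theta_\tau-\eta$.
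\end{proposition}

\begin{proof}
All estimates below are uniform in $x$, and we drop this subscript.

\smallskip\noindent\textbf{Localization.}
We have $(\bar U+\bar U')(0)=\Gamma(x)$ and $|\bar U'(0)|\le|\Gamma(x)|^p\lesssim\eps^\gamma$. At the time $t_1$, the gradient of $W$ with respect to $y$ is $O(\eps^{1/2}L^{-1/2})=O(\eps^3)$. Propositions \ref{prop:mid} and \ref{prop:end} therefore give two facts in the region $|y|\le8/\eps$. First, $e^\Delta(U+\partial_tU)(0)=\Gamma(x)+O(\eps^{\gamma+\mu})$. Second, the data of $U-\bar U$ are $O(\eps^\gamma)$ in $H^1\times L^2$ on unit balls. On arbitrary unit balls these data are $O(\eps^\beta)$.

Let $\chi$ be a cut-off that equals $1$ on $B(0,4)$ and is supported in $B(0,6)$. Let $\bar U+H$ be the solution for which the data of $H$ are $\chi(\eps y)$ times those of $U-\bar U$. By finite speed of propagation, $H=U-\bar U$ for $|y|\le4/\eps-t$, as long as both exist. The commutator of $e^\Delta$ with $\chi(\eps\,\cdot)$ gains a factor $\eps$, and the region $|y|\ge7/\eps$ contributes an exponentially small amount to it. Thus
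\[
\tri{H(0)}_\infty\lesssim\eps^\gamma,\qquad\|e^\Delta(H+\partial_tH)(0)\|_{L^\infty}\lesssim\eps^{\gamma+\mu}.
\]

\smallskip\noindent\textbf{The estimate of $H$.}
Let $\varrho=\Theta_\tau-t$. If $K$ is large, then $p|\bar U|^{p-1}\le(\gamma+\mu/4)/\varrho$ for $\varrho\ge K$. Define
\[
n(t)=\eps^\gamma(1+t)^{-1/2}+\eps^{\mu/2}\varrho^{-\gamma-\mu/2}.
\]
Note that $n\gtrsim\eps^{\gamma+\mu}$ and $\varrho^\beta n\lesssim\eps^{\mu/2}$. We work on the largest interval in $[0,\Theta_\tau-K]$ on which $\tri H_\infty\le\eps^{\mu/4}\varrho^{-\beta}$. Let $M$ be the supremum of $\|H\|_{2,\infty}/n$ there. Lemma \ref{lem:energy} gives $\tri H_\infty\lesssim(1+M)n$. By \eqref{taylor},
\[
\|\cG-\cN'(\bar U)H\|_{b,\infty}\le o(1)(1+M)\,n/\varrho .
\]
The heat semigroup is a contraction for $\|\cdot\|_{2,\infty}$. Hence \eqref{defZ} and \eqref{hZ} give
\[
\|H(t)\|_{2,\infty}\le Cn(t)+\Big((\gamma+\tfrac\mu4)M+o(1)(1+M)\Big)\int_0^t\Big(1+\frac C{\sqrt{1+t-t'}}\Big)\frac{n(t')}{\varrho(t')}dt'.
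\]
The first term of $n$ contributes $O(\eps^{\gamma+1/2}\log\frac1\eps)=o(n(t))$ to the integral. The second contributes at most $((\gamma+\mu/2)^{-1}+CK^{-1/2})n(t)$. For a fixed large $K$ we obtain $M\le C+(1-c)M$. Thus $\tri H_\infty\lesssim\eps^{\mu/2}\varrho^{-\beta}$, and the interval is all of $[0,\Theta_\tau-K]$.

On $[\Theta_\tau-K,\Theta_\tau-\eta]$, the functions $\bar U$ and $\bar U'$ are bounded. Lemma \ref{lem:energy} and the Gronwall inequality give $\tri H_\infty\to0$ there. As $x$ is arbitrary, $u_\tau$ exists up to the time $t_1+\tau(\Theta_\tau-\eta)$, the stated estimate holds, and $\tri{U(\Theta_\tau-\eta)}_\infty\le C_\eta$.

\smallskip\noindent\textbf{Blow-up.}
Take $x=x_\tau$. At the time $\Theta_\tau-\eta$, the data of $\pm U$ are bounded in the uniformly local norm and converge locally to $(\cU(-\eta),\cU'(-\eta))$. The limit has negative energy density, and $\cU'(-\eta)/\cU(-\eta)\to\infty$ as $\eta\to0$. By Lemma \ref{lem:levine}, for small $\eta$,
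\[
\limsup_{\tau\to0}\Big(\frac{T_\tau-t_1}\tau-\Theta_\tau\Big)\le C\frac{\cU(-\eta)}{\cU'(-\eta)}.
\]
We let $\eta\to0$.
\end{proof}

Put $\sigma_1=\sigma(t_1)$ and $\delta_1=T-\sigma_1=\tau/\eps$. At the time $\sigma_1$ we have $s\sim L$, and so $1/s=o(\eps)$. Proposition \ref{prop:end} gives
\begin{equation}\label{Gam}
\Gamma=\kappa\eps^\beta\big(W(\sigma_1)+\beta\eps\,\Omega(\sigma_1)+O(\eps)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define $X$ by $\|\Gamma\|_{L^\infty}=\kappa\eps^\beta(1+\beta\eps X)$. We claim that
\begin{equation}\label{X}
\frac k2\log L-C\le X\le\frac d2\log L+C.
\end{equation}
The upper bound follows from \eqref{Gam}, Lemma \ref{lem:der}(1) and Proposition \ref{prop:cor}. For the lower bound, we take the Gaussian average of \eqref{Gam} around a blow-up point of rank $k$ and apply Lemma \ref{lem:point}.

Since $\eps X^2\to0$, \eqref{Theta} and \eqref{clock} give
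\[
\Theta_\tau=\frac1\eps-X+\gamma\log\frac1\eps+O(1),\qquad t_1=T-\frac\tau\eps+\gamma\tau\log\frac\eps\tau+O(\tau).
\]
By Proposition \ref{prop:last}, $T_\tau=T+\gamma\tau L-\tau X+O(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The second assertion follows from Proposition \ref{prop:last}, and so does the first when $t_\tau\ge t_1$. Let $t_\tau\le t_1$ and $\delta=T-\sigma(t_\tau)\ge\tau L^\varsigma$. By Theorem \ref{thm1} and \eqref{clock},
\[
T_\tau-t_\tau=\delta+\gamma\tau\log(\delta/\tau)+O(\tau\log L)=(1+o(1))\delta .
\]
In particular $\delta\to0$. By Proposition \ref{prop:mid} and Lemma \ref{lem:der}(1), $\|u_\tau(t_\tau)\|_{2,\infty}\sim\kappa\delta^{-\beta}$. This is the assertion, since $\cU(t)\sim\kappa|t|^{-\beta}$ at $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $W(t,a)\to1$. We first determine $\psi(\sigma_1)$ near $a$. Suppose that $|W(\sigma_1,x)|>1/2$. By Lemma \ref{lem:flat}(2), $|W(t,x)|>1/2$ on $[t_*,\sigma_1]$. Put $J=(|\psi-\delta|+\delta/s)^{1/2}$, so that $\fe\lesssim J^2/\delta$. By \eqref{eqpsi} and Lemma \ref{lem:der}(2), $|\partial_tJ|\lesssim(\delta s)^{-1/2}$. Hence, for $t\le\sigma_1$ close to $T$,
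\[
|J(\sigma_1,x)-J(t,x)|\lesssim(\delta/s)^{1/2},\qquad\delta=T-t.
\]
Choose $t$ so that $\delta=|x-a|^2/R^2$. By \eqref{rank}, $\psi(t,x)-\delta=\delta(R^2-2d+o(1))/(4\gamma s)$ as $x\to a$. Since $R$ is arbitrary, we conclude that
\begin{equation}\label{psifinal}
|\psi(\sigma_1,x)-\delta_1|\sim\frac{|x-a|^2}{8\gamma|\log|x-a||}\qquad\text{as }x\to a\text{ and }\frac{|x-a|^2}{\delta_1}\to\infty .
\end{equation}

Let $x=a+\sqrt{\tau L}\,z$ with $z$ bounded. The proof of Lemma \ref{lem:point} gives $|1-W(\sigma_1,x)|\lesssim1/L+\eps|z|^2$. We use this for small $z$, and \eqref{psifinal} together with $\psi-\delta_1\ge-C\delta_1/L$ for the other $z$. We obtain
\[
\psi(\sigma_1,x)=\delta_1+\tau\Big(\frac{|z|^2}{4\gamma}+o(1)\Big)
\]
locally uniformly in $z$. By Proposition \ref{prop:end}, $\Gamma(x)-\Gamma(a)=-\beta\kappa\eps^\gamma(|z|^2/(4\gamma)+o(1))$. Since $\Gamma(a)^p\sim\beta\kappa\eps^\gamma$, \eqref{Theta} gives
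\begin{equation}\label{parab}
\Theta(\Gamma(x))=\Theta(\Gamma(a))+\frac{|z|^2}{4\gamma}+o(1).
\end{equation}

It remains to locate $x_\tau$. Since $k=d$, \eqref{Gam}, \eqref{X} and Proposition \ref{prop:cor} imply $|W(\sigma_1,x_\tau)|=1+O(\eps)$. This means that $\psi(\sigma_1,x_\tau)-\delta_1=O(\tau)$. By Lemma \ref{lem:flat}(3), $x_\tau\to a$. Then \eqref{psifinal} forces $|x_\tau-a|^2\lesssim\tau L$. Hence \eqref{parab} applies to $x_\tau$ and shows that $\Theta_\tau=\Theta(\Gamma(a))+o(1)$. The theorem now follows from \eqref{parab}, Proposition \ref{prop:last} and the Sobolev inequality on balls of radius $\sqrt\tau$.
\end{proof}

\appendix
\section{Some lemmas}

\subsection{The ordinary differential equation}

\begin{lemma}\label{lem:ode}
Problem \eqref{ODE} has a unique positive increasing solution. It satisfies $0<\cU'<\cU^p$ and $\frac12\cU'^2<\frac1{p+1}\cU^{p+1}$. Moreover,
\[
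\cU(t)\sim\kappa|t|^{-\beta}\quad(t\to-\infty),\qquad\cU'\sim\big(\tfrac2{p+1}\big)^{1/2}\cU^{(p+1)/2}\quad(t\to0),
\]
and \eqref{Theta} holds.
\end{lemma}

\begin{proof}
Writing $\cU'=P(\cU)$, we must solve $PP'+P=u^p$ with $P>0$ and $P(0+)=0$. Two solutions satisfy $(P_1-P_2)'=-u^p(P_1-P_2)/(P_1P_2)$, so they coincide.

For large $C$, the functions $u^p-pu^{2p-1}\pm Cu^{3p-2}$ are a supersolution and a subsolution near $u=0$. A limit of solutions starting between them at $u=1/n$ gives $P=u^p-pu^{2p-1}+O(u^{3p-2})$. The inequalities $0<P<u^p$ persist, so $P$ is global. Also $\frac12P^2=\frac{u^{p+1}}{p+1}-\int_0^uP$, which gives the sign of the energy and the behavior at infinity.

We define $\cU$ by $-t=\int_{\cU(t)}^\infty du/P$. As $t\to-\infty$, this reads $-t=\beta\cU^{1-p}+p\log(1/\cU)+O(1)$. Finally, $c=\cU+\cU'$ satisfies $c=\cU+O(\cU^p)$ and $dc/dt=\cU^p$. This proves \eqref{Theta}.
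\end{proof}

\subsection{A local blow-up criterion}
Let $U$ be a solution with $\tau=1$ in the uniformly local energy space. With $\phi=e^{-\langle y\rangle}$, set
\[
I=\frac12\int\phi U^2,\qquad\mathcal E=\int\phi\Big(\frac{U_t^2+|\nabla U|^2}2-\frac{|U|^{p+1}}{p+1}\Big).
\]

\begin{lemma}\label{lem:levine}
There is $C_0=C_0(d,p)$ such that, if $\mathcal E(0)\le0$ and $I'(0)\ge C_0I(0)>0$, then the lifespan of $U$ is at most $8I(0)/((p-1)I'(0))$.
\end{lemma}

\begin{proof}
Let $S(t)=\int_0^t\int\phi|\nabla U|^2$. Since $|\nabla\phi|\le\phi$, we have
\[
\mathcal E'=-\int\phi U_t^2-\int U_t\nabla\phi\cdot\nabla U\le\tfrac14S',
\]
and hence $\mathcal E\le S/4$. Also,
\[
I''+I'=\frac{p+3}2\int\phi U_t^2+\frac{p-1}2S'-(p+1)\mathcal E+\frac12\int U^2\Delta\phi .
\]
Put $J=I'-\frac{p-1}2S$. As long as $J\ge0$, we have $\mathcal E\le CI'$. Since $I'^2\le2I\int\phi U_t^2$, we get $J'\ge\frac{p+3}4I'^2/I-CI'-CI$. Using $J\le I'$, we conclude that
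\[
\Big(\frac JI\Big)'\ge\frac{p-1}4\Big(\frac{I'}I\Big)^2-C\frac{I'}I-C\ge\frac{p-1}8\Big(\frac JI\Big)^2
\]
whenever $J/I\ge C_0$ and $C_0$ is large. This condition holds at $t=0$ and therefore persists. Thus $J/I$ becomes infinite within the stated time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCM21} G. Ascione, D. Castorina, G. Catino and C. Mantegazza, \emph{A matrix Harnack inequality for semilinear heat equations}, arXiv:2107.13846.

\bibitem{BK94} J. Bricmont and A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity \textbf{7} (1994), 539--575.

\bibitem{FK92} S. Filippas and R. V. Kohn, \emph{Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. \textbf{45} (1992), 821--869.

\bibitem{FL93} S. Filippas and W. Liu, \emph{On the blowup of multidimensional semilinear heat equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 313--344.

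\bibitem{FIW16} K. Fujiwara, M. Ikeda and Y. Wakasugi, \emph{Estimates of lifespan and blow-up rates for the wave equation with a time-dependent damping and a power-type nonlinearity}, arXiv:1609.01035.

\bibitem{GK87} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. \textbf{36} (1987), 1--40.

\bibitem{GK89} Y. Giga and R. V. Kohn, \emph{Nondegeneracy of blowup for semilinear heat equations}, Comm. Pure Appl. Math. \textbf{42} (1989), 845--884.

\bibitem{GMS04} Y. Giga, S. Matsui and S. Sasayama, \emph{Blow up rate for semilinear heat equations with subcritical nonlinearity}, Indiana Univ. Math. J. \textbf{53} (2004), 483--514.

\bibitem{GV89} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the nonlinear Klein--Gordon equation II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 15--35.

\bibitem{GRZ03} P. Groisman, J. D. Rossi and H. Zaag, \emph{On the dependence of the blow-up time with respect to the initial data in a semilinear parabolic problem}, Comm. Partial Differential Equations \textbf{28} (2003), 737--744.

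\bibitem{HR88} J. K. Hale and G. Raugel, \emph{Upper semicontinuity of the attractor for a singularly perturbed hyperbolic equation}, J. Differential Equations \textbf{73} (1988), 197--214.

\bibitem{Ham93} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{HV92} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Generic behaviour of one-dimensional blow up patterns}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{19} (1992), 381--450.

\bibitem{IM21} T. Inui and S. Machihara, \emph{Non-delay limit in the energy space from the nonlinear damped wave equation to the nonlinear heat equation}, arXiv:2106.03030.

\bibitem{Lev74} H. A. Levine, \emph{Some additional remarks on the nonexistence of global solutions to nonlinear wave equations}, SIAM J. Math. Anal. \textbf{5} (1974), 138--146.

\bibitem{LZ95} T.-T. Li and Y. Zhou, \emph{Breakdown of solutions to $\Box u+u_t=|u|^{1+\alpha}$}, Discrete Contin. Dynam. Systems \textbf{1} (1995), 503--520.

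\bibitem{MNO02} S. Machihara, K. Nakanishi and T. Ozawa, \emph{Nonrelativistic limit in the energy space for nonlinear Klein--Gordon equations}, Math. Ann. \textbf{322} (2002), 603--621.

\bibitem{MZ97} F. Merle and H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. \textbf{86} (1997), 143--195.

\bibitem{MZ98a} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 139--196.

\bibitem{MZ98b} F. Merle and H. Zaag, \emph{Refined uniform estimates at blow-up and applications for nonlinear heat equations}, Geom. Funct. Anal. \textbf{8} (1998), 1043--1085.

\bibitem{MZ00} F. Merle and H. Zaag, \emph{A Liouville theorem for vector-valued nonlinear heat equations and applications}, Math. Ann. \textbf{316} (2000), 103--137.

\bibitem{Naj93} B. Najman, \emph{Time singular limit of semilinear wave equations with damping}, J. Math. Anal. Appl. \textbf{174} (1993), 95--117.

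\bibitem{Nar04} T. Narazaki, \emph{$L^p$-$L^q$ estimates for damped wave equations and their applications to semi-linear problem}, J. Math. Soc. Japan \textbf{56} (2004), 585--626.

\bibitem{QS19} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{Vel92} J. J. L. Vel\'azquez, \emph{Higher dimensional blow up for semilinear parabolic equations}, Comm. Partial Differential Equations \textbf{17} (1992), 1567--1596.

\end{thebibliography}
\end{document}
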